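\documentclass[twoside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{es}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
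\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{Local semiseparability and triangulated Eilenberg--Moore categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ardizzoni and Bottegoni, a right adjoint is semiseparable exactly when its monad is separable and its comparison functor is naturally full. We extend this theorem to adjunctions whose counit is regular only on diagrams of a prescribed shape. For exact adjunctions of pre-triangulated categories we show that natural fullness can be weakened to fullness. We then find the precise hypothesis for Balmer's construction: the triangles of modules over an exact monad whose underlying triangles are distinguished form a pre-triangulation if and only if the counit splits on each single arrow. They inherit the octahedral axiom if the counit splits on each pair of composable arrows. Finally, we show that two arrows cannot be replaced by one, and that no condition on the underlying monad characterizes the octahedral axiom: one monad on an algebraic triangulated category carries two exact structures, whose categories of modules are both pre-triangulated, while only one is triangulated.
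\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Separable functors \cite{NVV89} and naturally full functors \cite{ACMM06} are special cases of the \emph{semiseparable} functors of A. Ardizzoni and L. Bottegoni \cite{AB22}. Consider an adjunction $F\dashv G:\dd\to\cc$ with monad $T=GF$, and let $K:\dd\to\cc_T$ be the comparison functor to the Eilenberg--Moore category. The main result of \cite{AB22} in this setting, namely \cite[Theorem 2.9]{AB22}, is that $G$ is semiseparable if and only if $T$ is separable and $K$ is naturally full. In \cite{AB23} the same authors proved that $K$ is then a bireflection up to retracts, extending a result of X.-W. Chen \cite{Ch15}. They deduced that a stably semiseparable right adjoint transfers a pre-triangulation from $\cc$ to the coidentifier of $\dd$.

The model for this last result is a theorem of P. Balmer \cite[Theorem 4.1]{Ba11}. For an exact monad $T$, call a triangle in $\cc_T$ \emph{canonical} if its underlying triangle is distinguished. If $\cc$ is idempotent complete and $T$ is stably separable, then the canonical triangles form a pre-triangulation. Balmer obtained the octahedral axiom from a higher triangulation on $\cc$. Recently P. He and B. Le removed this assumption, by proving that every separable exact functor reflects the octahedral axiom \cite[Theorem E and Proposition 6.5]{HL26}. The issue is a real one, since pre-triangulated categories need not be triangulated \cite{CILLSZ26}.

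All these results ask for a splitting of the counit which is natural on the whole category, and all the transfer results give sufficient conditions only. In this paper we determine how much naturality is needed. Given a class $\J$ of graphs, we say that $G$ is \emph{$\J$-semiseparable} if the counit is regular on each diagram whose shape is in $\J$, with no compatibility between different diagrams. For chains of $n$ arrows we speak of \emph{$n$-semiseparability}, and we drop the prefix ``semi'' for faithful functors. Thus a monad is $1$-separable precisely when every morphism of modules is a retract of a free one.

In Theorem \ref{thm:local} we prove that $G$ is $\J$-semiseparable if and only if $T$ is $\J$-separable and $K$ is naturally full. Here $\J$ is any class containing the parallel pair or, for additive categories, the single arrow. The class of all graphs gives back \cite[Theorem 2.9]{AB22}. For exact adjunctions, Corollary \ref{cor:full} replaces ``naturally full'' by ``full''.

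The local notion turns out to be the right one for triangles. Our main result, Theorem \ref{thm:EM}, states that for any exact monad $T$ on a pre-triangulated category
\begin{center}
\emph{the canonical triangles form a pre-triangulation if and only if $T$ is $1$-separable.}
\end{center}
By Theorem \ref{thm:oct}, they form a triangulation if $\cc$ is triangulated and $T$ is $2$-separable. Neither idempotent completeness nor stability of the splitting is assumed, and $2$-separability is strictly weaker than separability. Corollary \ref{cor:transfer} gives the resulting form of the transfer theorem of \cite{AB23}.

One would now like to know whether the octahedral axiom for $\cc_T$ is equivalent to $1$-separability, or else to $2$-separability. Theorem \ref{thm:counter} shows that both guesses are wrong, and that no other condition on the underlying monad can do better. We construct a $1$-separable monad $T$ on an algebraic triangulated category, together with two isomorphisms $T\Sigma\cong\Sigma T$ making it exact, such that $\cc_T$ is triangulated for the first and not for the second. The pre-triangulation that fails the octahedral axiom is a version, for arbitrary modules, of the one in \cite{CILLSZ26}. The new point is its realization as a canonical pre-triangulation.

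\medskip
Section \ref{sect:local} deals with local semiseparability in arbitrary categories. Section \ref{sect:triangles} contains the results on triangles. Section \ref{sect:examples} shows that their hypotheses are sharp.

\subsection{Preliminaries and notations}
A functor is \emph{separable}, \emph{naturally full} or \emph{semiseparable} if the natural transformation $\mathcal F$ it induces on hom-sets admits a natural transformation $P$ with $P\mathcal F=\id$, $\mathcal FP=\id$ or $\mathcal FP\mathcal F=\mathcal F$, respectively.

Throughout, $F\dashv G:\dd\to\cc$ is an adjunction with unit $\eta$, counit $\epsilon$ and monad $(T,m,\eta)=(GF,G\epsilon F,\eta)$. We write $V\dashv U:\cc_T\to\cc$ for the free--forgetful adjunction and $\beta$ for its counit. The comparison functor $K$ satisfies $UK=G$, $KF=V$ and $K\epsilon=\beta K$. The monad is separable if and only if $U$ is. By the Rafael-type Theorem \cite[Theorem 2.1 and Lemma 2.2]{AB22}, $G$ is semiseparable if and only if there is a natural transformation $\gamma:\id\to FG$ with $G\epsilon\circ G\gamma=\id$.

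Graphs are directed and non-empty, and they may be large. We denote by $[n]$ the chain with $n$ arrows and by $\PP$ the parallel pair $\bullet\rightrightarrows\bullet$.

\section{Local semiseparability}\label{sect:local}
Subsection \ref{sub:split} introduces splittings on diagrams. In Subsection \ref{sub:comparison} we show that the associated idempotent of \cite{AB22} exists under a local hypothesis, and we obtain the local characterization of semiseparability.

\subsection{Splittings on diagrams}\label{sub:split}
\begin{defn}
A \textbf{splitting at} an object $X$ of $\dd$ is a morphism $\gamma:X\to FGX$ such that $G\epsilon_X\circ G\gamma=\id$. A \textbf{splitting on} a diagram $X:J\to\dd$ is a family of splittings $\gamma_j$ at the objects $X_j$ such that $FG(X_\alpha)\gamma_j=\gamma_{j'}X_\alpha$ for each edge $\alpha:j\to j'$.

Given a non-empty class $\J$ of graphs, $G$ is \textbf{$\J$-semiseparable} if every diagram with shape in $\J$ has a splitting. It is \textbf{$\J$-separable} if it is also faithful, that is, if moreover $\epsilon_{X_j}\gamma_j=\id$. A monad is \textbf{$\J$-separable} if so is its forgetful functor. For $\J=\{[n]\}$ we write \textbf{$n$-(semi)separable}.
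\end{defn}

If $\J$ is the class of all graphs, the tautological diagram on the underlying graph of $\dd$ shows that we recover the usual notions. Clearly $(n+1)$-semiseparable implies $n$-semiseparable, and $\{\PP\}$-semiseparable implies $1$-semiseparable.

Let $\gamma$ be a splitting at $X$ and set $e=\epsilon_X\gamma$. Then $Ge=\id$. By adjunction, $Gf=Gg$ is equivalent to $f\epsilon_X=g\epsilon_X$. Hence
\begin{equation}\label{eq:e}
Gf=Gg\iff fe=ge\qquad\text{for all } f,g:X\to Y.
\end{equation}

\begin{lem}\label{lem:retract}
A retract of a diagram with a splitting has a splitting. Every diagram of the form $FY$ has a splitting with $\epsilon\gamma=\id$. In particular, $T$ is $\J$-separable if and only if every diagram of modules with shape in $\J$ is a retract of a diagram $VY$.
\end{lem}
\begin{proof}
If $pi=\id$, replace $\gamma$ by $FG(p)\,\gamma\, i$. On $FY$ take $\gamma=F\eta$. Finally, a splitting on a diagram $X$ of modules exhibits it as a retract of $VUX$.
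\end{proof}

The usual averaging procedure takes the following form.

\begin{lem}\label{lem:average}
Assume that $G$ is faithful, and let $\gamma$ be a splitting on a chain $X_0\to\dots\to X_n$. For $\varphi:GX_n\to GY$ set $\varphi^\natural=\epsilon_Y\circ F\varphi\circ\gamma_n:X_n\to Y$. Let $f:X_i\to X_n$ be a composite in the chain, possibly the identity. If $Gh\circ\varphi\circ Gf=Gg$, then $h\varphi^\natural f=g$.
\end{lem}
\begin{proof}
We have $h\varphi^\natural f=\epsilon\circ F(Gh\circ\varphi\circ Gf)\circ\gamma_i=\epsilon\circ FGg\circ\gamma_i=g\epsilon\gamma_i=g$.
\end{proof}

\subsection{The associated idempotent and the comparison functor}\label{sub:comparison}
The next lemma isolates an argument from the proof of \cite[Theorem 2.9]{AB22}.

\begin{lem}\label{lem:natfull}
Suppose that there is a splitting $\gamma_X$ at each object $X$, and that $e_X=\epsilon_X\gamma_X$ is natural in $X$. Then $K$ is naturally full.
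\end{lem}
\begin{proof}
Given $h:KX\to KY$, the morphism $h'=\epsilon_Y\circ FUh\circ\gamma_X$ satisfies $Gh'=Uh\circ G\epsilon_X\circ G\gamma_X=Uh$. So $Kh'=h$. By \eqref{eq:e}, the morphism $P(h)=h'e_X$ is the same for all $h'$ with $Kh'=h$. Since $e$ is natural, so is $P$, and $KP(h)=h$.
\end{proof}

\begin{prop}\label{prop:idempotent}
Assume either that $G$ is $\{\PP\}$-semiseparable, or that $\cc,\dd$ are additive and $G$ is $1$-semiseparable. Then:
\begin{enumerate}[(i)]
\item $e_X=\epsilon_X\gamma$ does not depend on the splitting $\gamma$ at $X$, and it defines an idempotent natural transformation $e:\id_\dd\to\id_\dd$;
\item every $T$-module $(X,\mu)$ is a retract of $VX=KFX$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) If $e,e'$ come from two splittings at $X$, then $e'e=e$ by \eqref{eq:e}. In particular $e$ is idempotent. Choose a splitting on the pair $e,e':X\rightrightarrows X$, or on the arrow $e-e'$ in the additive case. Let $e_1$ and $e_2$ be the resulting idempotents of the source and of the target. In the first case
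\[e=e_2e=ee_1=e_1=e'e_1=e_2e'=e'.\]
In the second case $e-e'=e_2(e-e')=(e-e')e_1=e_1-e_1=0$. Thus $e_X$ is well defined. A splitting on an arrow $f:X\to Y$ now gives $e_Yf=fe_X$.

(ii) Choose a splitting on the pair $\epsilon_{FX},F\mu:FTX\rightrightarrows FX$, or on their difference. Let $\gamma_1$ and $\gamma_0$ be its components at $FTX$ and $FX$, and put $t=F\mu\circ\gamma_0:FX\to FX$. If $a$ is an arrow of the chosen diagram, then $ta=F(\mu\circ Ga)\gamma_1$. Since $\mu m_X=\mu\circ T\mu$, in both cases we get $t\epsilon_{FX}=t\circ F\mu$. Hence $Kt$ coequalizes $m_X,T\mu:VTX\rightrightarrows VX$. The coequalizer of this pair in $\cc_T$ is $\mu:VX\to(X,\mu)$, so $Kt=s\mu$ for a module morphism $s$. Finally,
\[\mu s\mu=\mu\circ T\mu\circ G\gamma_0=\mu\circ G\epsilon_{FX}\circ G\gamma_0=\mu,\]
whence $\mu s=\id$.
\end{proof}

\begin{thm}\label{thm:local}
Let $\J$ be a class of graphs. Assume either that $\PP\in\J$, or that $\cc,\dd$ are additive and $[1]\in\J$. Then $G$ is $\J$-semiseparable if and only if $T$ is $\J$-separable and $K$ is naturally full.
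\end{thm}
\begin{proof}
Let $G$ be $\J$-semiseparable. Then $K$ is naturally full by Proposition \ref{prop:idempotent} and Lemma \ref{lem:natfull}. Let $Y:J\to\cc_T$ with $J\in\J$. By Proposition \ref{prop:idempotent} there are objects $X_j$ and morphisms $s_j:Y_j\to KX_j$, $p_j:KX_j\to Y_j$ with $p_js_j=\id$. For each edge $\alpha:j\to j'$ choose $X_\alpha$ with $KX_\alpha=s_{j'}Y_\alpha p_j$. Then $s$ and $p$ exhibit $Y$ as a retract of the diagram $KX$. The functor $K$ sends a splitting on $X$ to a splitting on $KX$, so $Y$ has a splitting by Lemma \ref{lem:retract}.

Conversely, let $P$ witness the natural fullness of $K$, and let $X:J\to\dd$ with $J\in\J$. If $\sigma_j:KX_j\to VUKX_j=KFGX_j$ is a splitting on $KX$, then $\gamma_j=P(\sigma_j)$ is a splitting on $X$.
\end{proof}

Under the hypothesis of Proposition \ref{prop:idempotent} we can form the \emph{coidentifier} $\dd_e$. By \eqref{eq:e}, this is the quotient of $\dd$ in which $f$ and $g$ are identified when $Gf=Gg$. Denote by $G_e$ and $K_e$ the functors induced on it. For semiseparable $G$, the following is proved in \cite{AB23}.

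\begin{cor}\label{cor:equiv}
Under the hypothesis of Proposition \ref{prop:idempotent}, the functor $K_e:\dd_e\to\cc_T$ is fully faithful and surjective up to retracts. It is an equivalence if $\dd$ is idempotent complete.
\end{cor}
\begin{proof}
The first claim follows from Lemma \ref{lem:natfull} and Proposition \ref{prop:idempotent}. If $h$ is an idempotent of $KX$ and $Kh'=h$, then $h'e_X$ is an idempotent lifting $h$, by \eqref{eq:e} and the naturality of $e$. The image under $K$ of a splitting of this idempotent is a splitting of $h$.
\end{proof}

\section{Local semiseparability and triangles}\label{sect:triangles}
In Subsection \ref{sub:exact} we identify $1$-separability with the reflection of distinguished triangles. Subsection \ref{sub:EM} characterizes the monads whose canonical triangles form a pre-triangulation, and Subsection \ref{sub:oct} treats the octahedral axiom.

\subsection{Exact adjunctions}\label{sub:exact}
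A \emph{triangle} $(u,v,w)$ is any sequence $X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}\Sigma X$. It is \emph{Hom-exact} if every functor $\Hom(W,-)$ turns it into a long exact sequence. A \emph{pre-triangulated} category satisfies Verdier's axioms (TR1)--(TR3), but possibly not the octahedral axiom (TR4).

We use freely the following standard facts about such categories, see \cite[Chapter 1]{Ne01}. Distinguished triangles are Hom-exact and closed under coproducts. Epimorphisms split and have kernels. If two components of a morphism of Hom-exact triangles are invertible, so is the third (the five lemma).

An adjunction or a monad is \emph{exact} if its functors are exact and its structural transformations are compatible with the suspension isomorphisms, which we usually suppress. If one functor of an adjunction is exact, then the mate of its suspension isomorphism makes the adjunction exact. The usual proof of this fact, see \cite[Lemma 5.3.6]{Ne01}, uses (TR3) and the five lemma but not (TR4).

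\begin{lem}\label{lem:third}
Let $(u,v,w)$ be a distinguished triangle.
\begin{enumerate}[(i)]
\item If $(u,v,w')$ is distinguished, then $w'-w=w\psi w$ for some $\psi$.
\item If $\psi w$ is nilpotent, then $(u,v,w+w\psi w)$ is distinguished.
\item Every endomorphism $(0,0,h)$ of $(u,v,w)$ has square zero.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By (TR3) there is $\theta$ with $\theta v=v$ and $w\theta=w'$. The first equality gives $\theta-1=\psi w$. (ii) The triple $(1,1,1+\psi w)$ is an isomorphism from this triangle to $(u,v,w)$. (iii) From $hv=0$ we get $h=\psi w$, and $wh=0$.
\end{proof}

\begin{thm}\label{thm:reflect}
Let $F\dashv G$ be an exact adjunction between pre-triangulated categories. Then $G$ is $1$-separable if and only if every triangle whose image under $G$ is distinguished is itself distinguished.
\end{thm}
\begin{proof}
Let $G$ be $1$-separable. Being faithful and exact, it reflects isomorphisms. Suppose that the image of $(u,v,w)$ is distinguished, and choose a distinguished triangle $(u,v',w')$. By (TR3) in $\cc$ there is $\varphi$ with $\varphi\circ Gv'=Gv$ and $Gw\circ\varphi=Gw'$. Lemma \ref{lem:average}, applied to the arrow $v'$, gives $\varphi^\natural v'=v$ and $w\varphi^\natural=w'$. By the five lemma $G\varphi^\natural$ is invertible. So $\varphi^\natural$ is invertible and $(u,v,w)$ is distinguished.

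Conversely, assume that $G$ reflects distinguished triangles. We claim that, for morphisms $p,q,d$ of $\dd$,
\begin{equation}\label{eq:twosided}
Gd=Gq\circ\psi\circ Gp\ \text{ for some }\psi\quad\Longrightarrow\quad d=q\psi'p\ \text{ for some }\psi'.
\end{equation}
Up to isomorphism, $p$ and $q$ are the third morphisms of two distinguished triangles. In the direct sum of these triangles, replace the third morphism $W=\mat{p&0\\0&q}$ by $W'=\mat{p&0\\d&q}$. For $\Psi=\mat{0&0\\\psi&0}$ we have $GW'=GW+GW\,\Psi\,GW$ and $(\Psi\,GW)^2=0$. By Lemma \ref{lem:third}(ii), the new triangle has a distinguished image, so it is distinguished. Lemma \ref{lem:third}(i) now gives $W'-W=W\Psi'W$. The lower left entry of this equality proves the claim.

Taking $p=0$ and $q=0$ in \eqref{eq:twosided}, we see that $G$ is faithful. Thus each $\epsilon_X$ is an epimorphism, hence it splits. The kernels $NX\subseteq FGX$ of the $\epsilon_X$ form a functor $N$.

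Let $u:X\to Y$ and complete it to a distinguished triangle $\Delta=(u,v,w)$. Regard $\Delta$ as a $\ZZ$-indexed complex. The sequence of complexes $0\to N\Delta\to FG\Delta\to\Delta\to0$ is degreewise split, and $\Hom(X,-)$ makes its last two terms acyclic. Hence $\Hom(X,N\Delta)$ is acyclic too.

Choose sections $\gamma_X,\gamma_Y$ of $\epsilon_X,\epsilon_Y$, and consider the morphisms
\begin{gather*}
a=FGu\circ\gamma_X-\gamma_Yu:X\to NY,\\
s_X=G\gamma_X-\eta_{GX}:GX\to GNX,\qquad s_Y=G\gamma_Y-\eta_{GY}:GY\to GNY.
\end{gather*}
By naturality of $\eta$ we have $Ga=GNu\circ s_X-s_Y\circ Gu$. Therefore $G(Nv\circ a)=-GNv\circ s_Y\circ Gu$. By \eqref{eq:twosided} there is $n_Y:Y\to NY$ with $Nv\circ(a+n_Yu)=0$. By acyclicity, $a+n_Yu=Nu\circ n_X$ for some $n_X:X\to NX$. This says that
\[FGu\circ(\gamma_X-n_X)=(\gamma_Y-n_Y)u.\]
So $(\gamma_X-n_X,\gamma_Y-n_Y)$ is a splitting on $u$.
\end{proof}

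For exact adjunctions the condition on $K$ in Theorem \ref{thm:local} can be relaxed.

\begin{cor}\label{cor:full}
Let $F\dashv G$ be an exact adjunction between pre-triangulated categories, and let $[1]\in\J$. Then $G$ is $\J$-semiseparable if and only if $T$ is $\J$-separable and $K$ is full. In particular, $G$ is semiseparable if and only if $T$ is separable and $K$ is full.
\end{cor}
\begin{proof}
By Theorem \ref{thm:local}, it suffices to show that $K$ is naturally full when it is full and every module is a retract of a free one. Lifting a section of $\beta_{KX}$ gives a splitting $\gamma_X$ at each $X$. Put $e_X=\epsilon_X\gamma_X$.

We claim that $e_Yf=0$ for every $f:X\to Y$ with $Gf=0$. Choose a distinguished triangle $(e_Yf,v,w)$. Its image under $G$ is a split triangle. As $K\Sigma X$ is a retract of a free module and $UKw$ has a section, $Kw$ has a section $\sigma$. The morphism $(Kv\ \ \sigma)$ becomes invertible under $U$, so it is invertible and $Kv$ has a retraction. Since $K$ is full, there is $r$ with $G(rv)=\id$. By \eqref{eq:e} we get $e_Yf=rve_Yf=0$, as claimed.

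For an arbitrary $f:X\to Y$, apply the claim to $f-fe_X$ and use \eqref{eq:e} to obtain $e_Yf=e_Yfe_X=fe_X$. We conclude by Lemma \ref{lem:natfull}.
\end{proof}

\subsection{Eilenberg--Moore category}\label{sub:EM}
Let $T$ be an exact monad on a pre-triangulated category $\cc$, with suspension isomorphism $\tau:T\Sigma\to\Sigma T$. Then $\cc_T$ has the suspension $\Sigma(X,\mu)=(\Sigma X,\Sigma\mu\circ\tau_X)$, and the adjunction $V\dashv U$ is compatible with the suspensions, see \cite{Ba11}. A triangle in $\cc_T$ is \textbf{canonical} if $U$ sends it to a distinguished triangle. Since $T$ is exact, $V$ sends distinguished triangles to canonical ones.

\begin{thm}\label{thm:EM}
The following are equivalent for an exact monad $T$ on a pre-triangulated category $\cc$.
\begin{enumerate}[$(1)$]
\item The canonical triangles form a pre-triangulation of $\cc_T$.
\item $T$ is $1$-separable.
\item Every morphism of $T$-modules is a retract of a morphism $Vf$.
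\end{enumerate}
\end{thm}
\begin{proof}
$(2)\Leftrightarrow(3)$ is Lemma \ref{lem:retract}, and $(1)\Rightarrow(2)$ is Theorem \ref{thm:reflect} for $V\dashv U$.

$(2)\Rightarrow(1)$. Canonical triangles are closed under isomorphisms and rotations, and they include the triangles $(\id,0,0)$.

To prove (TR3), let $(u,v,w)$ and $(u',v',w')$ be canonical and let $gu=u'f$. In $\cc$ there is $\varphi$ with $\varphi\circ Uv=U(v'g)$ and $Uw'\circ\varphi=U(\Sigma f\circ w)$. By Lemma \ref{lem:average}, applied to the arrow $v$, the triple $(f,g,\varphi^\natural)$ is a morphism of triangles.

It remains to complete a module morphism $u:X\to Y$ to a canonical triangle. As in \cite{Ba11}, we split an idempotent on a free triangle. Let $(\gamma_X,\gamma_Y)$ be a splitting on $u$, and let $\Delta=(Uu,v,w)$ be distinguished in $\cc$, with third object $Z$. By (TR3), the idempotents $\gamma_X\beta_X$ and $\gamma_Y\beta_Y$ extend to an endomorphism $d$ of the canonical triangle $V\Delta$. By Lemma \ref{lem:third}(iii) we have $(d^2-d)^2=0$. Replacing $d$ by $3d^2-2d^3$, we may assume that $d$ is idempotent.

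In $\cc$, extend $(U\gamma_X,U\gamma_Y)$ to $i_0:\Delta\to T\Delta$, and extend $(U\beta_X,U\beta_Y)$ to $p_0:T\Delta\to\Delta$. The first two components of $p_0\circ Ud\circ i_0$ are identities, so this morphism is invertible. Set
\[i=Ud\circ i_0,\qquad p=(p_0\circ Ud\circ i_0)^{-1}\circ p_0\circ Ud.\]
Then $pi=\id$, and $Ud-ip$ is an idempotent whose first two components vanish. By Lemma \ref{lem:third}(iii), $Ud=ip$.

Since $i_Zp_Z$ is a module endomorphism of $VZ$, the action $p_Z\circ m_Z\circ Ti_Z$ makes $Z$ a module for which $i_Z$ and $p_Z$ are module morphisms. Then $v=p_Z\circ Tv\circ\gamma_Y$ and $w=\Sigma\beta_X\circ Tw\circ i_Z$ are module morphisms too. Thus $(u,v,w)$ is a canonical triangle.
\end{proof}

\begin{rmk}
If $\cc_T$ has any pre-triangulation for which $U$ is exact, then $U$ is a faithful exact functor, so $T$ is $0$-separable; compare \cite{DS18}. This weaker condition does not imply (1), see Example \ref{es:zero}.
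\end{rmk}

\subsection{The octahedral axiom}\label{sub:oct}
The \emph{cone} of a morphism of triangles $(f,g,h):(u,v,w)\to(u',v',w')$ is the triangle $(\bu,\bv_h,\bw)$, where
\begin{equation}\label{eq:cone}
\bu=\begin{pmatrix}u'&g\\0&-v\end{pmatrix},\qquad
\bv_h=\begin{pmatrix}v'&h\\0&-w\end{pmatrix},\qquad
\bw=\begin{pmatrix}w'&\Sigma f\\0&-\Sigma u\end{pmatrix}.
\end{equation}
If both triangles are distinguished, the cone is Hom-exact. One calls $h$ \emph{good} if the cone is distinguished. By \cite[Theorem 1.8]{Ne91} and \cite[Proposition 1.4.6]{Ne01}, a pre-triangulated category satisfies (TR4) if and only if every pair $(f,g)$ with $gu=u'f$, between distinguished triangles, has a good completion $h$.

For separable $G$ the next result is \cite[Theorem E]{HL26}. As in that paper, we express goodness by linear equations in one morphism. The point is that these equations involve only two composable arrows.

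\begin{thm}\label{thm:oct}
Let $F\dashv G:\dd\to\cc$ be an exact adjunction between pre-triangulated categories. If $\cc$ is triangulated and $G$ is $2$-separable, then $\dd$ is triangulated. In particular, the canonical triangles of a $2$-separable exact monad on a triangulated category form a triangulation.
\end{thm}
\begin{proof}
Let $(u,v,w)$ and $(u',v',w')$ be distinguished in $\dd$, with objects $X,Y,Z$ and $X',Y',Z'$, and let $gu=u'f$. Complete $\bu$ to a distinguished triangle $(\bu,s,t)$, with $s:Y'\oplus Z\to Q$. In $\cc$ the pair $(Gf,Gg)$ has a good completion $h_0$. By (TR3) there is $\varphi:GQ\to G(Z'\oplus\Sigma X)$ with
\[\varphi\circ Gs=\begin{pmatrix}Gv'&h_0\\0&-Gw\end{pmatrix},\qquad G\bw\circ\varphi=Gt.\]
Let $\iota:Y'\to Y'\oplus Z$ be the inclusion and $\pi:Z'\oplus\Sigma X\to\Sigma X$ the projection. Then
\[\varphi\circ G(s\iota)=G\mat{v'\\0},\qquad G\pi\circ\varphi\circ Gs=G(0\ \ {-w}),\qquad G\bw\circ\varphi=Gt.\]
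By Lemma \ref{lem:average}, applied to the chain $Y'\xrightarrow{\iota}Y'\oplus Z\xrightarrow{s}Q$, the morphism $\varphi^\natural$ satisfies the same three equations in $\dd$. So $\varphi^\natural s=\bv_h$ for some $h:Z\to Z'$, and $\bw\varphi^\natural=t$.

Now $\bv_h\bu=\varphi^\natural s\bu=0$ gives $hv=v'g$, and $\bw\bv_h=ts=0$ gives $w'h=\Sigma f\circ w$. Hence $(f,g,h)$ is a morphism of triangles, and its cone is Hom-exact. By the five lemma, $(1,1,\varphi^\natural)$ is an isomorphism from $(\bu,s,t)$ to this cone. So $h$ is good. The last assertion follows by Theorem \ref{thm:EM}.
\end{proof}

\begin{cor}\label{cor:transfer}
Let $\cc$ be pre-triangulated, let $\dd$ be an additive category with a suspension, and let $F\dashv G:\dd\to\cc$ be compatible with the suspensions, with $T=GF$ exact.
\begin{enumerate}[(i)]
\item $G$ is $1$-semiseparable if and only if the canonical triangles form a pre-triangulation of $\cc_T$ and $K$ is naturally full.
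\item If this holds and $\dd$ is idempotent complete, then the triangles of $\dd_e$ with distinguished image under $G_e$ form a pre-triangulation.
\item These pre-triangulations satisfy \textup{(TR4)} if $\cc$ does and $G$ is $2$-semiseparable.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) combines Theorems \ref{thm:local} and \ref{thm:EM}. The suspension descends to $\dd_e$, because it commutes with $G$, and $K_e$ commutes with it. So (ii) follows from Corollary \ref{cor:equiv}. For (iii), apply Theorem \ref{thm:local} with $\J=\{[1],[2]\}$, and then Theorem \ref{thm:oct}.
\end{proof}

\section{Examples and sharpness}\label{sect:examples}
After three elementary examples in Subsection \ref{sub:elem}, this section is devoted to the following result. Subsection \ref{sub:perturb} describes two pre-triangulations on one category, and Subsection \ref{sub:realize} realizes both of them by means of one monad.

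\begin{thm}\label{thm:counter}
Let $\Bbbk$ be a field. There are a $\Bbbk$-linear algebraic triangulated category $\cc$, a $1$-separable monad $T$ on $\cc$, and two isomorphisms $\tau_0,\tau_1:T\Sigma\to\Sigma T$ making $T$ an exact monad, such that the canonical pre-triangulation of $\cc_T$ satisfies \textup{(TR4)} for $\tau_0$ and fails \textup{(TR4)} for $\tau_1$.
\end{thm}

By Theorem \ref{thm:oct}, such a monad is not $2$-separable. So $\tau_1$ shows that $1$-separability is not sufficient for (TR4), and $\tau_0$ shows that $2$-separability is not necessary.

\subsection{Elementary examples}\label{sub:elem}
\begin{es}
Let $L/\Bbbk$ be a field extension, and consider the exact monad $T=L\otimes_\Bbbk-$ on $\cc=\mathbf D(\Bbbk)$. Its modules are the graded $L$-vector spaces. Every finite chain of linear maps is a direct sum of interval representations, so it is defined over $\Bbbk$. Hence $T$ is $n$-separable for all $n$. However, a natural splitting gives a bimodule section of $L\otimes_\Bbbk L\to L$. So $T$ is not separable unless $L/\Bbbk$ is finite and separable.
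\end{es}

\begin{es}\label{es:zero}
The category $\cc$ of finitely generated free $\ZZ/4$-modules has a triangulation with $\Sigma=\id$ in which $(2,2,2)$ is distinguished \cite{MSS07}. Let $S=\ZZ[\sqrt2]/(4)$. The monad $T=S\otimes_{\ZZ/4}-$ is exact, being isomorphic to $\id\oplus\id$ as a functor. The ring $S$ is uniserial, and its only non-zero cyclic module which is free over $\ZZ/4$ is $S$. So all $T$-modules are free, and $T$ is $0$-separable. The morphism $\sqrt2:S\to S$ has elementary divisors $1$ and $2$ over $\ZZ/4$. Its cone has rank one, hence it carries no module structure. So $T$ is not $1$-separable.
\end{es}

\begin{es}
Let $\dd$ be the full subcategory of those rings that admit a homomorphism to $\ZZ$. Let $G$ be the functor to the terminal category, whose left adjoint picks out $\ZZ$. Then $T=\id$ is separable and $K=G$ is full. Also, $G$ is $n$-semiseparable for all $n$: choose a homomorphism from the last ring of a chain to $\ZZ$. But $K$ is not naturally full, since no homomorphism $\ZZ[t]\to\ZZ$ is invariant under $t\mapsto t+1$. So $\PP$ cannot be replaced by chains in Theorem \ref{thm:local}, and Corollary \ref{cor:full} fails for general categories.
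\end{es}

\subsection{A perturbed pre-triangulation}\label{sub:perturb}
The idea of this subsection is that of \cite{CILLSZ26}, where finite-dimensional modules are considered; see also \cite[Theorem D]{HL26}. We need arbitrary modules and an explicit form of the perturbation, so we give proofs.

Let $R=\Bbbk[x]/(x^6)$, and let $\p$ be the stable category of all $R$-modules. Every $R$-module is a direct sum of cyclic modules. So $\p$ is equivalent to the category of projective modules over the stable endomorphism algebra $\Lambda$ of $\bigoplus_{i=1}^5R/(x^i)$, which is a finite-dimensional self-injective algebra. We identify these two categories. Kernels and images of morphisms in $\p$ are taken among $\Lambda$-modules.

Let $\s$ be the stable category of all $\Lambda$-modules. We write $[-,-]$ for its hom-spaces and $\Omega$ for its syzygy functor. The suspension $\Sigma$ of $\p$ extends to $\Lambda$-modules. All these categories and functors are $R$-linear. We put $c=1+x$, a unit of $R$.

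A Hom-exact triangle $\Delta=(u,v,w)$ in $\p$ gives an exact sequence $0\to N\to X\to Y\to Z\to\Sigma N\to0$ with $N=\ker u$, and hence an isomorphism $\delta_\Delta:\Sigma N\to\Omega^{-3}N$ in $\s$. We use Heller's theorem \cite[Theorem 16.4]{He68}, see also \cite[Section 3]{CILLSZ26}. It states that the pre-triangulations of $(\p,\Sigma)$ correspond bijectively to the natural isomorphisms $\delta:\Sigma\to\Omega^{-3}$ on $\s$ that anticommute with $\Omega^{-1}$. The distinguished triangles are the Hom-exact triangles with $\delta_\Delta=\delta_N$. Let $\p_0$ denote $\p$ with its usual triangulation, and let $\delta_0$ be the corresponding isomorphism.

Set $A=R/(x^2)$ and $B=R/(x^4)$. Let $a:A\to B$ be the multiplication by $x^2$ and let $b:B\to A$ be the projection. The short exact sequence formed by $a$ and $b$ gives the distinguished triangle
\[A\xrightarrow{a}B\xrightarrow{b}A\xrightarrow{a}B\cong\Sigma A.\]
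Set $M_1=\im a$ and $M_2=\im b$. Then $\Omega M_1\cong M_2$ and $\Omega M_2\cong M_1$.

\begin{lem}\label{lem:M}
\begin{enumerate}[(i)]
\item $\Hom_\Lambda(M_i,M_j)=[M_i,M_j]$ equals $R/(x^2)$ if $i=j$, and $0$ otherwise.
\item For a finite-dimensional $\Lambda$-module $Q$ there is an isomorphism $[N,\Omega^4Q]\cong[Q,N]^*$, natural in the arbitrary $\Lambda$-module $N$. In particular, $[N,M_j]\cong[M_j,N]^*$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) One checks directly that $\p(A,B)$ has basis $a,xa$, that $\dim\p(B,A)\leq2$, and that $a\circ\p(B,A)=0=b\circ\p(A,B)$. The last equalities say that $\Hom_\Lambda(B,M_1)=0=\Hom_\Lambda(A,M_2)$. This settles the case $i\neq j$.

Write $a=\iota\pi$ with $\pi:A\twoheadrightarrow M_1$ and $\iota:M_1\hookrightarrow B$. The map $\alpha\mapsto\iota\alpha\pi$ embeds $\Hom_\Lambda(M_1,M_1)$ in $\p(A,B)$, so this algebra is $R/(x^2)$. If $\alpha$ factors through a projective-injective module, then $\iota\alpha\pi\in a\circ\p(B,A)\circ a=0$. So $[M_1,M_1]=R/(x^2)$. Applying $\Omega$ gives $[M_2,M_2]=R/(x^2)$. Finally, $\Hom_\Lambda(M_2,M_2)$ embeds in $\p(B,A)$, so it has dimension at most two.

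(ii) The Auslander--Reiten formula, valid for arbitrary $N$ \cite{Kr03}, reads $[Q,N]^*\cong[N,\nu\Omega Q]$, where $\nu$ is the Nakayama functor of $\Lambda$. Since $R$ is symmetric, the Serre functor of its stable category of finite-dimensional modules is $\Sigma^{-1}$. So $\nu\cong\Sigma^{-1}$, and $\Sigma^{-1}\cong\Omega^3$ on $\s$ by means of $\delta_0$.
\end{proof}

Say that a $\Lambda$-module $N$ is \emph{of type $M$} if it is a direct sum of copies of $M_1$ and $M_2$. Say that it is \emph{negligible} if $x[M_j,N]=0$ for $j=1,2$. By Lemma \ref{lem:M}(ii), a negligible module also satisfies $x[N,M_j]=0$. Both classes are stable under $\Omega^{\pm1}$ in $\s$.

\begin{lem}\label{lem:decomp}
Every $\Lambda$-module is a direct sum $N'\oplus N''$ with $N'$ of type $M$ and $N''$ negligible. For any two modules $N',N''$ of these kinds, $x[N',N'']=0=x[N'',N']$.
\end{lem}
\begin{proof}
As $M_j$ is finite-dimensional, $M_j^{(I)}=M_j\otimes_\Bbbk\Bbbk^{(I)}$ is a direct summand of $M_j^I=M_j\otimes_\Bbbk\Bbbk^I$. So a module of type $M$ is a summand of a product of copies of $M_1$ and $M_2$. This gives the second claim.

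Given $N$, decompose each $R/(x^2)$-module $[M_j,N]$ into a free summand and a summand killed by $x$. Bases of the free summands define a morphism $g:N'\to N$ with $N'$ of type $M$. By Lemma \ref{lem:M}(i), $[M_j,g]$ is injective and its image is the free summand. By duality, $[g,M_j]$ is surjective. Hence $[g,N']$ is surjective, so $rg=\id$ in $\s$ for some $r$. By Lemma \ref{lem:M}(i), this equality holds for module morphisms as well. The complement $N''=\ker r$ is negligible by construction.
\end{proof}

Let $\zeta_N$ act as $c$ on $N'$ and as the identity on $N''$. By Lemma \ref{lem:decomp}, this defines a natural automorphism $\zeta$ of $\id_\s$, which commutes with $\Omega$. By Heller's theorem, $\delta_0\circ\Sigma\zeta^{-1}$ defines a pre-triangulated category $\p_1$ with the same underlying category and suspension as $\p_0$. Multiplying $w$ by $c$ multiplies $\delta_\Delta$ by $c^{-1}$. So, for a Hom-exact triangle $(u,v,w)$, the following hold.
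\begin{enumerate}[(P1)]
\item If $\im u$ is negligible, then $(u,v,w)$ is distinguished in $\p_0$ if and only if it is distinguished in $\p_1$.
\item If $\im u$ is isomorphic in $\s$ to a module of type $M$, then $(u,v,w)$ is distinguished in $\p_0$ if and only if $(u,v,cw)\cong(u,cv,w)$ is distinguished in $\p_1$.
\end{enumerate}
In these statements $\im u$ can be replaced by $\im v$ or $\im w$, which are its cosyzygies.

\begin{lem}\label{lem:witness}
There is a distinguished triangle $N_1\xrightarrow{i}M_1\xrightarrow{p}N_2\to\Omega^{-1}N_1$ in $\s$, with $N_1$ and $N_2$ negligible, such that $i\kappa p=0$ for every $\kappa\in[N_2,N_1]$.
\end{lem}
\begin{proof}
Let $S$ be the simple top of the projective $\Lambda$-module $A$. From $\Sigma^2A\cong A$ we get $\Omega^6S\cong S$. So $E=S\oplus\Omega^2S\oplus\Omega^4S$ satisfies $\Omega^2E\cong E$, and $x$ acts on it as zero in $\s$. Choose a finite power $N_1$ of $E$ and $i\in[N_1,M_1]$ through which every element of $[E,M_1]$ factors. Complete $i$ to a triangle. The module $N_1$ is clearly negligible.

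Since $[M_2,M_1]=0$, the space $[M_2,N_2]$ embeds in $[M_2,\Omega^{-1}N_1]$, so it is killed by $x$. Next, $[M_2,S]=0$, because $M_2$ is a quotient of $B\not\cong A$. Hence $[M_1,\Omega^{-1}N_1]\cong[M_2,N_1]=0$, and $[M_1,N_2]$ is the cokernel of $[M_1,i]$.

The surjection $M_1\to S$ is non-zero in $\s$. Otherwise it would lift to the projective cover $A$ of $S$, and the proper quotient $M_1$ of $A$ would surject onto $A$. By Lemma \ref{lem:M}(ii), some composite $M_1\to S\to M_1$ is non-zero in $\s$. So the image of $[M_1,i]$ is a non-zero ideal of $R/(x^2)$, and it contains $x$. Thus $N_2$ is negligible.

Finally, $\kappa p\in[M_1,N_1]$ vanishes on $i$, hence on every element of $[N_1,M_1]$. Since $N_1\cong\Omega^4N_1$, Lemma \ref{lem:M}(ii) gives $\kappa p=0$.
\end{proof}

\begin{prop}\label{prop:fail}
The pre-triangulated category $\p_1$ fails \textup{(TR4)}.
\end{prop}
\begin{proof}
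Every $\Lambda$-module is the image of a morphism in $\p$. Choose triangles $(u,v,w)$ and $(u',v',w')$, distinguished in $\p_0$, with $\im w\cong N_2$ and $\im v'\cong N_1$. By (P1) they are distinguished in $\p_1$ as well.

The connecting morphism in Lemma \ref{lem:witness} corresponds to a morphism $\im v\cong\Omega N_2\to N_1\cong\im v'$. It extends to a commutative square from $v$ to $v'$, and then to a morphism of triangles. Let $f,g$ be the first two components of the latter. Let $h_0$ be a good completion of $(f,g)$ in $\p_0$, and suppose that there is a good completion $h_1$ in $\p_1$.

In the notation \eqref{eq:cone}, write $\bv=\bv_{h_0}$ and $L=\im\bv$. There is an exact sequence
\[0\to\im v'\xrightarrow{i}L\xrightarrow{p}\im w\to0.\]
Up to sign, it is the pushout of $0\to\im v\to Z\to\im w\to0$ along the chosen morphism $\im v\to\im v'$. So it realizes the triangle of Lemma \ref{lem:witness}, up to signs and isomorphism. In particular, $L\cong M_1$ in $\s$.

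By (P2), the triangle $(\bu,c\bv,\bw)$ is distinguished in $\p_1$, and so is $(\bu,\bv_{h_1},\bw)$ by assumption. After a rotation, Lemma \ref{lem:third}(i) gives $\bv_{h_1}-c\bv=\bv\psi\bv$ for some $\psi$. That is,
\begin{equation}\label{eq:xv}
x\bv=\begin{pmatrix}0&h_1-h_0\\0&0\end{pmatrix}-\bv\psi\bv.
\end{equation}
Since $(h_1-h_0)v=0$ and $w'(h_1-h_0)=0$, the morphism $h_1-h_0$ factors through some $\kappa:\im w\to\im v'$. Write $\bv=\iota_L\pi_L$, with $\pi_L$ onto $L$ and $\iota_L$ injective. The matrix in \eqref{eq:xv} is then $\pm\iota_L\,i\kappa p\,\pi_L$. Cancelling $\iota_L$ and $\pi_L$, we obtain $x\,\id_L=\pm i\kappa p-\pi_L\psi\iota_L$. The first term vanishes in $\s$ by Lemma \ref{lem:witness}, and the second factors through a projective module. So $x$ vanishes in $[M_1,M_1]$, contrary to Lemma \ref{lem:M}(i).
\end{proof}

\subsection{Realization by a monad}\label{sub:realize}
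Let $f$ be a morphism of projective modules over a finite-dimensional self-injective algebra. Projective covers and injective hulls show that any direct sum decomposition of $\im f$ lifts to one of the arrow $f$. By Lemma \ref{lem:decomp}, every morphism of $\p$ is therefore isomorphic to one of the form
\begin{equation}\label{eq:arrow}
a^{(I)}\oplus b^{(I')}\oplus f'',\qquad\text{with $\im f''$ negligible.}
\end{equation}
We construct one adjunction that accounts for the first two summands, and another that accounts for the third.

\begin{lem}\label{lem:first}
There are an algebraic triangulated category $\cc_1$ and an adjunction $F_1\dashv G_1:\cc_1\to\p$ such that every $a^{(I)}\oplus b^{(I')}$ is isomorphic to a morphism in the image of $G_1$. This adjunction can be made exact for $\p_0$, and also for $\p_1$.
\end{lem}
\begin{proof}
Let $R'=\Bbbk[y]/(y^3)$, regarded as a subalgebra of $R$ via $y=x^2$. Let $\cc_1$ be the stable category of all $R'$-modules, let $G_1=R\otimes_{R'}-$, and let $F_1$ be the restriction of scalars. Since $R$ is free of finite rank over $R'$ and $\Hom_{R'}(R,R')\cong R$, we have an adjunction $F_1\dashv G_1$, which is exact for $\p_0$. The functor $G_1$ preserves coproducts. It sends the inclusion $a_0:\Bbbk\to R'/(y^2)$ to $a$, and the projection $b_0:R'/(y^2)\to\Bbbk$ to $b$.

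The stable endomorphism algebra of $\Bbbk\oplus R'/(y^2)$ is self-injective with radical square zero, and its simple modules are $\im a_0$ and $\im b_0$. Its modules are direct sums of simple and projective modules. So every morphism $f$ in $\cc_1$ is a direct sum of copies of $a_0$ and $b_0$, an isomorphism and a zero morphism. Thus $\im G_1f$ is always isomorphic in $\s$ to a module of type $M$. By (P2), $G_1$ becomes an exact functor to $\p_1$ when its suspension isomorphism is multiplied by $c$. The mate of this isomorphism makes the adjunction exact for $\p_1$.
\end{proof}

For the second adjunction we force the perturbed triangle on $a$ to become distinguished, in a universal way. By \cite[Theorem 4.3]{Ke94} we have $\p_0\simeq\mathbf D(\A)$ for a small dg category $\A$ over $\Bbbk$, whose representable modules correspond to the objects $R/(x^i)$, $1\le i\le5$. Choose cocycles $\tilde a,\tilde a'\in\A(A,B)$ of degree $0$ representing $a$ and $xa$. Let $\B$ be the dg category obtained from $\A$ by freely adjoining morphisms $\psi:B\to A$ of degree $0$ and $\chi:A\to B$ of degree $-1$, with
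\[d\psi=0,\qquad d\chi=\tilde a'-\tilde a\psi\tilde a.\]
Let $\cc_2=\mathbf D(\B)$. Let $F_2:\p\to\cc_2$ be the derived extension of scalars, and let $G_2$ be its right adjoint, the restriction.

\begin{lem}\label{lem:second}
The adjunction $F_2\dashv G_2$ is exact for both $\p_0$ and $\p_1$. Every morphism $f$ of $\p$ with negligible image is isomorphic to a morphism in the image of $G_2$.
\end{lem}
\begin{proof}
The functor $F_2$ is exact for $\p_0$ and preserves coproducts. By construction, $F_2(xa)=F_2a\circ\psi\circ F_2a$. It follows that $(\psi\circ F_2a)^3=\psi\circ F_2(x^2a)=0$. By Lemma \ref{lem:third}(ii), $F_2$ sends $(a,b,ca)$ to a distinguished triangle. By \eqref{eq:arrow}, (P1) and (P2), every distinguished triangle of $\p_1$ is isomorphic to a direct sum of copies of $(a,b,ca)$, copies of its rotation, and a distinguished triangle of $\p_0$. So $F_2$ is exact for $\p_1$ too, and hence so is the adjunction.

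Now let $\im f$ be negligible. Represent $f$ by an objectwise injective morphism of dg $\A$-modules. This is the same as a dg functor $\Phi$ from $\A^\op$ to the complexes of representations of the quiver $[1]=(\bullet\to\bullet)$. It suffices to extend $\Phi$ to $\B^\op$. This amounts to finding a chain map $\Psi:\Phi(A)\to\Phi(B)$ and a homotopy between $\Phi(\tilde a')$ and $\Phi(\tilde a)\Psi\Phi(\tilde a)$.

The values of $\Phi$ are homotopically projective, being degreewise split extensions of complexes of the forms $(W=W)$ and $(0\to W)$. So it is enough to solve
\begin{equation}\label{eq:solve}
\Phi(xa)=\Phi(a)\,\Psi\,\Phi(a)
\end{equation}
in the derived category $\mathcal E$ of representations of $[1]$.

Let $\Gamma$ send an object $(W_0\to W_1)$ of $\mathcal E$ to its long exact cohomology sequence. This is a fully faithful functor to the category of complexes of vector spaces and chain maps. Indeed, the shifts of the three indecomposable representations form a sequence $(E_n)_{n\in\ZZ}$ of compact objects, in which $\mathcal E(E_n,E_{n'})$ is $\Bbbk$ for $n'=n,n+1$ and zero otherwise. Every object is a direct sum of such objects, and $\Gamma=\mathcal E(E_\bullet,-)$. So the claim is the Yoneda lemma.

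Let $\Delta$ be the acyclic complex of projective $\Lambda$-modules obtained from a distinguished triangle on $f$ in $\p_0$. Consider the exact contravariant functor $H=\Hom_\Lambda(-,\Delta)$ from $\Lambda$-modules to complexes. On $H^0(\A)$ we have $\Gamma\Phi\cong H$. The cohomology spaces of $H(M_1)$ are the spaces $[M_1,\Omega^n\im f]$, and they are killed by $x$. Since we work over a field, the endomorphism $x$ of $H(M_1)$ is null-homotopic. Hence it factors through a contractible complex, which is projective and injective in the category of complexes.

Write $a=\iota\pi$ through $M_1$, as before. Then $H(\pi):H(M_1)\to H(A)$ is injective and $H(\iota):H(B)\to H(M_1)$ is surjective. By the foregoing, $x=H(\iota)\,\Psi\,H(\pi)$ for some chain map $\Psi:H(A)\to H(B)$. Therefore
\[H(a)\,\Psi\,H(a)=H(\pi)\,x\,H(\iota)=H(xa),\]
which solves \eqref{eq:solve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
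The functor $(F_1,F_2):\p\to\cc_1\times\cc_2$ has the right adjoint $G_1\oplus G_2$. By \eqref{eq:arrow} and Lemmas \ref{lem:first} and \ref{lem:second}, every morphism of $\p$ is isomorphic to one in the image of $G_1\oplus G_2$. Pass to opposite categories, and set
\[\cc=(\cc_1\times\cc_2)^\op,\qquad\dd=\p^\op,\qquad F=(G_1\oplus G_2)^\op,\qquad G=(F_1,F_2)^\op.\]
Then $\cc$ is an algebraic triangulated category and $F\dashv G$. By Lemma \ref{lem:retract}, $G$ is $1$-separable. By Theorem \ref{thm:local}, the monad $T=GF$ is $1$-separable. Since $G$ is faithful and $\dd$ is idempotent complete, $K:\dd\to\cc_T$ is an equivalence by Corollary \ref{cor:equiv}.

For $r=0,1$, Lemmas \ref{lem:first} and \ref{lem:second} make this same adjunction exact with respect to $\p_r^\op$. Let $\tau_r$ be the resulting suspension isomorphism of $T$. Then $K$ commutes with the suspensions. By Theorem \ref{thm:reflect}, it identifies the distinguished triangles of $\p_r^\op$ with the canonical triangles for $\tau_r$. Axiom (TR4) is self-dual. It holds in $\p_0$, and it fails in $\p_1$ by Proposition \ref{prop:fail}.
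\end{proof}

\end{document}
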